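# Dispersion and birefringence of gravitational waves in a self-gravitating spherical gas cloud

Claude

*Autonomous unpublished manuscript*

## Abstract

We study short gravitational waves crossing a smooth, static, spherical cloud of perfect fluid. The response of the gas is retained, and the background field need not be weak. The polar perturbation equations reduce exactly to two wave equations, one gravitational and one acoustic, with a symmetric algebraic coupling. We solve them asymptotically at large frequency $\omega$ and fixed impact parameter, with proved remainder estimates. The frequency is unchanged, and the fraction of energy lost to the gas is $O(\omega^{-8})$. The dispersion of order $\omega^{-1}$ is common to both polarizations. They first separate at order $\omega^{-3}$, and we obtain this birefringence in closed form as an Abel transform of the background. It is independent of the adiabatic index and is nonzero for every cloud considered. The speed of sound first enters at order $\omega^{-5}$, through a term that we also determine.

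## I. Introduction

### A. Motivation and relation to other works

Gravitational waves (GWs) cross interstellar gas on their way to a detector, so one needs to know what the gas does to them. In geometrical optics they follow null geodesics [2]. Ehlers, Prasanna and Breuer developed the WKB hierarchy for dust and perfect fluids [3]. Barta and Vasúth [1] applied it to a cold spherical cloud. From the transport equation for the first-order amplitudes they inferred a dissipative frequency decrease of order $10^{-11}$ Hz, whose influence grows with the signal frequency. We return to their problem, carry the expansion several orders further, and correct that conclusion.

Peters computed the index of refraction in weak fields [4]. Damping and dispersion in homogeneous media have since been treated by kinetic theory [5] and effective field theory [6]. On inhomogeneous backgrounds, recent work concerns the first correction to geometrical optics [7]. It includes tensor waves in vacuum [8] and scalar waves crossing a transparent star [9].

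The difference between the two polarizations is a finer effect. For a Schwarzschild black hole it follows from Chandrasekhar's transformation between polar and axial perturbations [10]. For a point mass it appears as a helicity-reversing amplitude, suppressed by $(\omega b)^{-4}$ at impact parameter $b$ [11]. Inside matter that transformation is unavailable, and only the polar wave couples to sound.

The closest earlier work is on relativistic stars. Stratton and Dolan computed both phase shifts numerically for polytropes and found that helicity reversal fades at high frequency [12]. Wu and Leung found that polar $w$-modes are accurately reproduced when the Lagrangian pressure perturbation is set to zero [13]. Zhang, Wu and Leung used a high-frequency approximation to explain the similar asymptotics of polar and axial $w$-modes [14].

To our knowledge, none of these works gives the polarization splitting in a self-gravitating fluid in closed form, or determines the order at which the speed of sound enters. We do both. The Lagrangian pressure perturbation, singled out in [13], is our fluid variable, but we keep it and estimate its effect.

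### B. Overview of content

Let $m(r)$ be the enclosed mass and $N(r)$ the lapse. Let $\delta_+$ and $\delta_-$ be the polar and axial phase shifts of the multipole $\ell$, and put $b=\sqrt{\ell(\ell+1)}/\omega$. Under assumptions (A1)–(A3) below, the principal result is

$$
\delta_+-\delta_-=\frac{\mathcal B(b)}{\omega^3}+O(\omega^{-5}),\qquad
\mathcal B(b)=-\frac{b^4}{4}\int_{r_0}^\infty\frac{dW/dr}{\sqrt{r^2/N^2-b^2}}\,dr, \tag{1}
$$

where $r_0$ is the closest approach of the ray and

$$
W=N^6\sqrt{1-\frac{2m}{r}}\;\left(\frac1r\frac{d}{dr}\right)^2\frac{m}{r^3}. \tag{2}
$$

Section II derives the exact pair of wave equations. Section III proves (1) and obtains the common dispersion, the acoustic correction and the bound on absorption. Section IV inverts (1), checks it in two known limits, and applies it to a molecular cloud.

### C. Notations and conventions

We use geometrical units and signature $(-+++)$. The letter $c$ denotes the adiabatic speed of sound. A prime is a derivative with respect to the tortoise coordinate $x$, and

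$$
\Lambda=\ell(\ell+1),\quad \varepsilon=\omega^{-2},\quad R=\frac rN,\quad u=R^{-2},\quad y=b^2u,\quad \kappa=1-y. \tag{3}
$$

All estimates refer to $\omega\to\infty$ for a fixed cloud. They are uniform for $b$ in a compact subset of $(0,\infty)$. Phase shifts are understood modulo $\pi$.

Let $\mathcal F$ be the class of smooth even functions of $x$ whose $n$th derivative is $O((1+|x|)^{-2-n})$ for every $n\ge0$. We write $F=O_{\mathcal F}(\omega^{-j})$ when $\omega^jF$ obeys these bounds uniformly.

## II. Background and perturbations

### A. Field equations and equilibrium of the gas

The background is a regular, asymptotically flat solution

$$
ds^2=N^2(-dt^2+dx^2)+r^2d\Omega^2,\qquad r'=N\sqrt{1-2m/r}, \tag{4}
$$

with centre at $x=0$ and $N\to1$ at infinity. The gas has density $\rho$, pressure $p>0$ and adiabatic index $\Gamma$, so that $c^2=\Gamma p/(\rho+p)$. It need not be barotropic. We assume the following.

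* **(A1)** $\rho$ and $\Gamma$ are positive, smooth and even in $r$. They are bounded above and below by positive multiples of $(1+r)^{-k}$ and of $1$, respectively, where $k>3$. Each derivative improves the upper bounds by one power of $r$.
* **(A2)** Sound is subluminal: $c<1$.
* **(A3)** Neither light rays nor sound rays are trapped: $R'>0$ and $(R/c)'>0$.

Hydrostatic equilibrium then makes $c^2$ comparable to $(1+r)^{-1}$. A weakly relativistic Plummer sphere with constant $\Gamma$ is an example.

Introduce

$$
\begin{gathered}
w=r'/r,\qquad g=N'/N,\qquad a=w-g=R'/R,\\
E=4\pi(\rho+p)N^2,\qquad C=N^2\left(4\pi\rho-\frac{3m}{r^3}\right),\qquad T=C+g^2 .
\end{gathered} \tag{5}
$$

The Einstein equations and $p'=-(\rho+p)g$ give

$$
\begin{gathered}
w'=2gw-w^2-E,\qquad g'=w^2-u+E=C+gw=T+ag,\\
C'=E'-gE-(3w-2g)C,\qquad y'=-2ay .
\end{gathered} \tag{6}
$$

The functions $N,E,c,C,T$ and $u-x^{-2}$ are smooth and even. The functions $r,R,g$ and $w-x^{-1}$ are smooth and odd. At the centre $C,T=O(x^2)$. At infinity $w=O(x^{-1})$, $g=O(x^{-2})$, $C,T=O(x^{-3})$ and $E=O(x^{-k})$.

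### B. Linear perturbations of the gas

The coefficients of the linearized equations do not depend on $t$. Different frequencies therefore do not mix, and every perturbation may be taken proportional to $e^{-i\omega t}$.

Axial waves obey [16]

$$
\psi_-''+Q_-\psi_-=0,\qquad Q_-=\omega^2\kappa-v,\qquad
v=2C-E=N^2\left[4\pi(\rho-p)-\frac{6m}{r^3}\right]. \tag{7}
$$

A test Maxwell field obeys the same equation with $v=0$. We call its phase shift $\delta_{\rm em}$.

In Regge–Wheeler gauge the polar metric perturbation is

$$
\left[N^2H(dt^2+dx^2)+\frac{2i}{\omega}N^2J\,dt\,dx+r^2K\,d\Omega^2\right]Y,\qquad Y=Y_{\ell m}e^{-i\omega t}. \tag{8}
$$

The fluid displacement has components $\xi^x=\xi Y$ and $\xi^A=u\zeta\nabla^AY$, where $\nabla^A$ is the gradient on the unit sphere. The Lagrangian pressure perturbation is $(\rho+p)PY$. With $\mathcal A=E'/E-g+g/c^2$, the standard equations [15] read

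$$J=H'-K'+2gH, \tag{9a}$$

$$K'+aK-wH+\tfrac12yJ=2E\xi, \tag{9b}$$

$$J'+2gJ+\omega^2(H+K)=4E\omega^2\zeta, \tag{9c}$$

$$(\tfrac12\omega^2y-wa)H+(w-\tfrac12gy)J+(\omega^2-\tfrac12\omega^2y+u-ga)K=2EP, \tag{9d}$$

$$\omega^2\zeta=P-\tfrac12H+g\xi, \tag{9e}$$

$$\omega^2(\zeta'-\xi)+J+\mathcal AP=0, \tag{9f}$$

$$P/c^2+\xi'+(g+2w)\xi-\omega^2y\zeta+\tfrac12H+K=0. \tag{9g}$$

These are three Einstein equations, the algebraic Einstein relation, the two Euler equations and the continuity equation. The variables of Detweiler and Lindblom are

$$
r^\ell(H_0,K,H_1,W,V,X)_{\rm DL}=\left(-H,\,-K,\,\frac{uJ}{\omega^2w},\,rN\xi,\,-N^2\zeta,\,-N(\rho+p)P\right).
$$

The solutions form a four-dimensional space. Those regular at the centre form a two-dimensional subspace [15].

### C. Reduction to a symmetric pair of wave equations

Other reductions to two second-order equations are known [17,18]. We need one in which the coupling is symmetric, free of derivatives, and small at high frequency.

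Put $\chi=H-K$ and $I=\chi'+2g\chi$, so that (9a) becomes $J=I+2gK$. Define

$$
D=\omega^2+d,\qquad d=u-w^2+2gw+g^2\kappa=E-C+gw+g^2\kappa. \tag{10}
$$

Equation (6) gives $D'=2T(2w-gy)$. Since $d\in\mathcal F$, we have $D>0$ for large $\omega$. Equation (9d) becomes

$$
DK=2EP-(w-\tfrac12gy)I-(\tfrac12\omega^2y-wa)\chi. \tag{11}
$$

In (9c), eliminate $\zeta$ by (9e) and $K'$ by (9b). The terms in $\xi$ cancel. Eliminating $EP$ by (9d) leaves

$$
I'=2aI-(\omega^2\kappa+2w^2+2E)\chi-4TK. \tag{12}
$$

Next insert (9e) into (9f), and eliminate $\xi'$ by (9g) and $H'$ by (9a,b). The terms in $K$ cancel, and

$$
D\xi=P'+\eta P+Z,\qquad \eta=\frac{E'}{E}-g\kappa,\qquad Z=\frac{2+y}{4}I-\frac{a+gy}{2}\chi. \tag{13}
$$

*The gravitational equation.* For $S=N^2\chi/r$ we have $I=r(S'+wS)/N^2$, and (12) reads

$$S''+(\omega^2\kappa+E+2gw)S=-4TN^2K/r .$$

This agrees with Eq. (14) of Allen et al. [18], from whom the variable $S$ is taken. Substituting (11) and using the expression for $D'$, we obtain

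$$
\left(\frac{S'}{D}\right)'+\frac{V_g}{D}S=-\frac{8TEN^2}{rD^2}P,\qquad
V_g=\omega^2\kappa+E+2gw-\frac{2T}{D}\left[\omega^2y+gw(2-y)\right]. \tag{14}
$$

*The acoustic equation.* With (9e), the continuity equation is

$$
(c^{-2}-y)P+\xi'+(2w+g\kappa)\xi+\tfrac12(1+y)\chi+\tfrac12(3+y)K=0. \tag{15}
$$

Insert (11) and (13) and multiply by $D^2$. The derivative of $Z$ follows from (12):

$$
Z'=\frac{a-gy}{2}I-(2+y)TK-\left[\frac{2+y}{4}(\omega^2\kappa+2w^2+2E)+\frac{(a+gy)'}{2}-g(a+gy)\right]\chi .
$$

Consider the terms that do not contain $P$. Two of them combine into

$$
-D'Z-(2+y)T\,(DK)\big|_{P=0}=\left(yD-uy+\tfrac12\omega^2y^2\right)T\chi .
$$

In the others the coefficients of $I$ and of $\omega^2\chi$ vanish, and (6) reduces the rest to $-yDT\chi$. The total is $\Lambda(\Lambda-2)u^2T\chi/(2\omega^2)$. Collecting also the terms in $P$ gives

$$
\left(\frac{Er^2P'}{D}\right)'+\frac{Er^2}{D}V_sP=-\frac{\Lambda(\Lambda-2)}{16\omega^2}\,\frac{8TEN^2}{rD^2}\,S. \tag{16}
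$$

Here, with $\eta_0=E'/E-g$,

$$
V_s=\omega^2(c^{-2}-y)+\frac{d+g^2y}{c^2}+3E+\eta_0'+(2w+g)\eta_0+y(2T-g\mathcal A)-\frac{2(2+y)TE+\eta D'}{D}. \tag{17}
$$

Finally set

$$
\psi=\frac{\sqrt{\Lambda(\Lambda-2)}}{4\omega\sqrt D}\,S,\qquad \phi=r\sqrt{E/D}\;P .
$$

Equations (14) and (16) become the exact system

$$
\psi''+Q_+\psi=-\sigma\phi,\qquad \phi''+Q_s\phi=-\sigma\psi, \tag{18}
$$

$$
Q_+=V_g+\frac{D''}{2D}-\frac{3D'^2}{4D^2},\qquad
Q_s=V_s-\frac{(r\sqrt{E/D})''}{r\sqrt{E/D}},\qquad
\sigma=\frac{2\sqrt{\Lambda(\Lambda-2)E}\;uT}{\omega D}. \tag{19}
$$

By (11), (13) and (9a,e), $\psi$ and $\phi$ determine all the other variables. Both solution spaces have dimension four, so (18) is equivalent to (9). The regular solutions are those with $\psi,\phi=O(x^{\ell+1})$.

The parity and decay properties in Sec. II A give

$$
\begin{gathered}
Q_+=\omega^2\kappa+O_{\mathcal F}(1),\qquad Q_s=\omega^2(c^{-2}-y)+O_{\mathcal F}(1),\\
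\sigma=2\omega^{-1}\sqrt E\,Ty+O_{\mathcal F}(\omega^{-3}).
\end{gathered} \tag{20}
$$

At the centre, the double pole of $y$ in the lower-order terms is cancelled by a factor $T$, $g^2$, $g\mathcal A$ or $gD'$. Note that $Q_+$ does not contain $c$.

### D. Scattering problem

We seek the regular solution with an incident GW and no incident sound. The phase shifts are defined by

$$
\psi\sim\frac{1}{2i}\left[e^{2i\delta_+}e^{i(\omega x-\ell\pi/2)}-e^{-i(\omega x-\ell\pi/2)}\right]\qquad(x\to\infty), \tag{21}
$$

up to normalization, and likewise for $\psi_-$ and $\delta_-$.

The polar radiation field is proportional to the gauge-invariant Zerilli–Moncrief function [20]. At large $r$ this function is $2r(K+wJ/\omega^2)/(\Lambda-2)+o(1)$, which equals $-S/\omega^2+o(1)$ by (11). Thus $\delta_+$ is the physical polar phase shift. It can be complex, because sound can carry energy outwards.

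We also define the real phase shift $\delta_0$ of the uncoupled equation $\psi_0''+Q_+\psi_0=0$. This is the approximation $P=0$ of Ref. [13].

## III. WKB expansions beyond geometrical optics

### A. Uniform estimates for high-frequency fields

Let $n=1$ or $n=1/c$, and consider

$$
f''+\left[\omega^2(n^2-y)+U\right]f=0,\qquad U=O_{\mathcal F}(1)\ \text{real}. \tag{22}
$$

Make Langer's substitution $q=n^2-(\ell+\frac12)^2u/\omega^2$. The bracket becomes $\omega^2q+u/4+U$. By (A3), $q$ has exactly one zero, and it is simple.

We use Olver's turning-point theorem [19, Ch. 11, Thm. 3.1]. It approximates two solutions and their derivatives by Airy functions, uniformly on the whole interval. The error, relative to the Airy envelopes, is $O(\omega^{-1})$ when the error-control function has bounded variation.

That condition holds near the zero of $q$ by smoothness. At the endpoints it requires integrability of

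$$|q|^{-1/4}\left(|q|^{-1/4}\right)''+(u/4+U)|q|^{-1/2}$$

and of $|q|^{1/2}\big(\int|q|^{1/2}dx\big)^{-2}$, where the integral starts at the zero. At the centre the $1/x$ terms in the first expression cancel, and the second is $O(1/(x\ln^2x))$. At infinity both are $O(x^{-2})$. These bounds are uniform in $\omega$.

Let $s(x)$ be the integral of $\sqrt{-q}$ from $x$ to the zero where $q<0$, and let $s=0$ elsewhere. Normalize the regular and the outgoing solution to unit WKB amplitude at infinity. The theorem bounds them by constant multiples of $|q|^{-1/4}e^{-\omega s}$ and $|q|^{-1/4}e^{\omega s}$, respectively. Their Wronskian has modulus $\omega$. Since $s$ is nonincreasing, the regular solution and the regular-outgoing Green function satisfy

$$
|f_{\rm reg}|\lesssim|q|^{-1/4},\qquad |f_{\rm reg}'|\lesssim\omega(1+|q|^{1/4}),\qquad
|G(x,\tilde x)|\lesssim\frac{1}{\omega\,|q(x)q(\tilde x)|^{1/4}} . \tag{23}
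$$

The singularities of these bounds at the turning point are integrable, even when squared.

### B. Rays and phase integrals

Take $n=1$, and let $x_0$ be the turning point of the ray, $R(x_0)=b$. Define

$$
\mathcal Lf=2\kappa f'+\kappa'f. \tag{24}
$$

If $f$ is smooth and odd, the double poles cancel and $\mathcal Lf$ is smooth and even.

Let $\psi$ be the real regular solution of (22) with unit amplitude, and write $Q=\omega^2\kappa+U$. We show that for $F\in\mathcal F$,

$$
\int_0^\infty F\psi^2dx=\frac12\int_{x_0}^\infty\frac{F\,dx}{\sqrt\kappa}+O(\omega^{-2}). \tag{25}
$$

The equation $\mathcal Lf=F$ is solved by

$$
f(x)=\frac{\operatorname{sgn}(x-x_0)}{2\sqrt{|\kappa|}}\int_{x_0}^x\frac{F\,d\tilde x}{\sqrt{|\kappa|}} .
$$

With $\kappa$ as coordinate, $f=\frac12\int_0^1(F/\kappa')(\tau\kappa)\,\tau^{-1/2}d\tau$, so $f$ is smooth at $x_0$. It is smooth and odd at the centre, and $f'\in\mathcal F$. Its limit $f(\infty)$ is the main term in (25).

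Now integrate the classical hypervirial identity

$$
\left[f(\psi'^2+Q\psi^2)-f'\psi\psi'+\tfrac12f''\psi^2\right]'=\left(\omega^2F+2Uf'+U'f+\tfrac12f'''\right)\psi^2 .
$$

The bracket on the left vanishes at the centre and tends to $\omega^2f(\infty)$. By (23), the last three terms on the right have bounded integrals. This proves (25).

Suppose two equations of the form (22), with $n=1$, have $U_2-U_1=O_{\mathcal F}(\omega^{-j})$. Interpolate linearly between them with a parameter $\tau\in[0,1]$. The Wronskian identity gives $d\delta/d\tau=\omega^{-1}\int(U_2-U_1)\psi_\tau^2dx$. Applying (25) at each $\tau$ yields

$$
\delta_2-\delta_1=\frac1{2\omega}\int_{x_0}^\infty\frac{U_2-U_1}{\sqrt\kappa}\,dx+O(\omega^{-j-3}). \tag{26}
$$

In particular, (7) gives the usual WKB result for the axial phase relative to light:

$$
\delta_--\delta_{\rm em}=\frac1{2\omega}\int_{x_0}^\infty\left[\frac{6m}{r^3}-4\pi(\rho-p)\right]\frac{N^2dx}{\sqrt\kappa}+O(\omega^{-3}). \tag{27}
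$$

### C. Explicit form of the polarization splitting

The potentials $Q_+$ and $Q_-$ differ already at order $\omega^0$. We remove most of this difference by a change of radial coordinate.

Expanding (14) and (19) at fixed $b$ gives

$$
\begin{gathered}
Q_+=\omega^2\kappa+(E+2gw-2Ty)+\varepsilon X+O_{\mathcal F}(\varepsilon^2),\\
X=2Tyd-2Tgw(2-y)+\tfrac12d'' .
\end{gathered} \tag{28}
$$

Let $z=x+\varepsilon g+\varepsilon^2j$, where $j$ is smooth, odd and decaying. For small $\varepsilon$ this is a diffeomorphism of the half-line. The function $z'^{-1/2}\psi_-(z(x))$ is regular and has phase shift $\delta_-$, since $z-x\to0$. By Liouville's transformation it solves the equation with potential

$$
\tilde Q=z'^2Q_-(z)+\frac{z'''}{2z'}-\frac{3z''^2}{4z'^2}.
$$

Because $z$ is odd, $z'^2/z^2-1/x^2$ is smooth and even. The Taylor expansion in $\varepsilon$ is therefore uniform down to the centre:

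$$
\begin{gathered}
\tilde Q=\omega^2\kappa+(\mathcal Lg-v)+\varepsilon(\mathcal Lj+\tilde X)+O_{\mathcal F}(\varepsilon^2),\\
\tilde X=g'^2\kappa+2gg'\kappa'+\tfrac12g^2\kappa''-2g'v-gv'+\tfrac12g''' .
\end{gathered} \tag{29}
$$

By (6), $\mathcal Lg=2g'-2Ty$ and $2g'-v=E+2gw$. The terms of order $\varepsilon^0$ in (28) and (29) thus coincide.

At the next order, (6) gives $X=X_0+X_1y-2g^2Ty^2$ and $\tilde X=\tilde X_0+\tilde X_1y$, where

$$
\begin{aligned}
X_0&=-8awC-2EC+2g^2w^2-2g(g+w)E+2wE',\\
X_1&=-3C^2+(8gw-7g^2)C+2EC+3g^3w+3g^2E-gE',\\
\tilde X_0&=-2C^2+(4w^2-2g^2)C+2EC+2g^2w(w+g)+2gwE-(w+g)E'+\tfrac12E'',\\
\tilde X_1&=-C^2+(2gw-5g^2)C+g^3w-2g^4-g^2E .
\end{aligned} \tag{30}
$$

For $j=j_0+yj_1$ we have

$$
\mathcal Lj=2j_0'+2y\left[(j_1'-2aj_1)-(j_0'-aj_0)\right]-2y^2(j_1'-3aj_1). \tag{31}
$$

Choose

$$
\begin{gathered}
2j_0=(3w+2g)C-\tfrac23g^3-gE-\tfrac12E',\\
j_1=\tfrac13g^3+h,\qquad 4h=5wC-E'+gE .
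\end{gathered} \tag{32}
$$

Differentiation with (6) gives

$$
\begin{aligned}
2j_0'&=2C^2+(8gw-12w^2+2g^2)C-4EC-2g^3w\\
&\quad-(4gw+2g^2)E+(3w+g)E'-\tfrac12E''\\
&=X_0-\tilde X_0,\\[4pt]
2(j_1'-2aj_1)&=(2g^2-15aw)C-2EC+2g^4+\tfrac23ag^3\\
&\quad+(g^2-3gw)E+(3w+\tfrac12a)E'-\tfrac12E''\\
&=X_1-\tilde X_1+2(j_0'-aj_0).
\end{aligned} \tag{33}
$$

Hence the coefficients of $y^0$ and $y^1$ in $X-\tilde X-\mathcal Lj$ vanish. Since $(g^3/3)'-ag^3=g^2T$, what remains is

$$
X-\tilde X-\mathcal Lj=2y^2(h'-3ah)=2y^2R^3\,(h/R^3)' . \tag{34}
$$

To identify $h$, use the equation for $C'$ in (6), together with $C/(N^2r^2)=r^{-1}\,d(m/r^3)/dr$:

$$
4h=2(w+g)C-C'=-N^2r^2\left(\frac{C}{N^2r^2}\right)'=-R^3W. \tag{35}
$$

Here $W$ is the function (2), which is smooth and even. In particular $j_1=O(x^3)$ at the centre, so $j$ is smooth and odd. It decays at infinity, as required.

We have shown that

$$
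Q_+-\tilde Q=-\varepsilon\,\frac{b^4W'}{2R}+O_{\mathcal F}(\varepsilon^2).
$$

Equation (26) and $R\sqrt\kappa=\sqrt{R^2-b^2}$ now give

$$
\delta_0-\delta_-=-\frac{b^4}{4\omega^3}\int_{x_0}^\infty\frac{W'\,dx}{\sqrt{R^2-b^2}}+O(\omega^{-5})=\frac{\mathcal B(b)}{\omega^3}+O(\omega^{-5}). \tag{36}
$$

### D. Coupling to sound and absorption

It remains to compare $\delta_+$ with $\delta_0$. Let $G_+$ and $G_s$ be the regular-outgoing inverses of $\partial_x^2+Q_+$ and $\partial_x^2+Q_s$. Let $q_+$ and $q_s$ be the corresponding functions $q$, and put

$$\|f\|_+=\sup|q_+|^{1/4}|f|,\qquad \|f\|_s=\sup|q_s|^{1/4}|f| .$$

Normalize $\psi_0\sim\sin\theta$, where $\theta=\omega x-\ell\pi/2+\delta_0$. The scattering problem is equivalent to

$$
\psi=\psi_0-G_+\sigma\phi,\qquad \phi=-G_s\sigma\psi. \tag{37}
$$

By (20), $\int|\sigma||q_+q_s|^{-1/4}dx=O(\omega^{-1})$. By (23), both $G_+\sigma$ and $G_s\sigma$ then have norm $O(\omega^{-2})$ between the two weighted spaces. For large $\omega$ the system (37) therefore has a unique solution, and

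$$
\|\phi\|_s=O(\omega^{-2}),\qquad \|\psi-\psi_0\|_+=O(\omega^{-4}). \tag{38}
$$

To find the leading part of $\phi$, put

$$\Delta=Q_s-Q_+=\omega^2(c^{-2}-1)+O_{\mathcal F}(1).$$

By (A2), $\Delta\gtrsim\omega^2$. Define

$$
\phi_a=\alpha\psi_0+\beta\psi_0',\qquad \alpha=-\sigma/\Delta,\qquad \beta=-2\alpha'/\Delta .
$$

Then $\alpha=O_{\mathcal F}(\omega^{-3})$, while $\beta$ is odd and of order $\omega^{-5}$. Direct differentiation gives

$$
\phi_a''+Q_s\phi_a=-\sigma\psi_0+e,\qquad
e=(\alpha''-2\beta'Q_+-\beta Q_+')\psi_0+\beta''\psi_0' .
$$

The singular terms in the coefficient of $\psi_0$ combine into $-\omega^2\mathcal L\beta$. That coefficient is therefore $O_{\mathcal F}(\omega^{-3})$, and (23) yields $\|G_se\|_s=O(\omega^{-4})$.

The function $\phi_a$ is regular and decays faster than a free sound wave. Hence $\phi_a=G_s(-\sigma\psi_0+e)$. Subtracting this from (37) and using (38), we obtain

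$$
\|\phi-\phi_a\|_s=\|G_se+G_s\sigma(\psi-\psi_0)\|_s=O(\omega^{-4}). \tag{39}
$$

The kernel of $G_+$ is $-\omega^{-1}\psi_0(x_<)\psi_{\rm out}(x_>)$, with $\psi_{\rm out}\sim e^{i\theta}$. Thus $\psi\sim\sin\theta+\mu e^{i\theta}$, where

$$
\mu=\frac1\omega\int_0^\infty\sigma\psi_0\phi\,dx,\qquad e^{2i\delta_+}=e^{2i\delta_0}(1+2i\mu).
$$

By (39), replacing $\phi$ by $\phi_a$ changes $\mu$ by $O(\omega^{-6})$. After integration by parts, the term in $\beta$ contributes $O(\omega^{-7})$. In the term in $\alpha$ we use

$$\frac{\sigma^2}{\Delta}=\frac{4}{\omega^4}\,\frac{c^2}{1-c^2}\,ET^2y^2+O_{\mathcal F}(\omega^{-6})$$

and (25). The result is

$$
\delta_+-\delta_0=-\frac{2b^4}{\omega^5}\int_{x_0}^\infty\frac{c^2}{1-c^2}\,\frac{ET^2\,dx}{R^3\sqrt{R^2-b^2}}+O(\omega^{-6}). \tag{40}
$$

Equations (36) and (40) prove (1). They also show that (27) holds for the polar wave. Since $\delta_0$ depends only on the equilibrium, (40) is the whole leading dependence on the adiabatic index.

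Finally, (18) conserves the flux $\operatorname{Im}(\bar\psi\psi'+\bar\phi\phi')$, which vanishes at the centre. At infinity its gravitational part is $\omega(|e^{2i\delta_+}|^2-1)/4$. Its acoustic part is $\omega|A_s|^2$, where $A_s$ is the WKB amplitude of the outgoing sound. The function $\phi_a$ does not contribute to $A_s$, so (39) gives $A_s=O(\omega^{-4})$. The fraction of incident energy lost to the gas therefore satisfies

$$
0\le1-|e^{2i\delta_+}|^2=O(\omega^{-8}). \tag{41}
$$

The axial wave loses no energy.

## IV. Limiting cases and application to a molecular cloud

### A. Helicity reversal and inversion

A circularly polarized partial wave has polar and axial parts of equal magnitude. Its helicity is reversed with amplitude $(e^{2i\delta_+}-e^{2i\delta_-})/2$ [12]. By (1), the reversed fraction of the energy is

$$
\frac{\mathcal B(b)^2}{\omega^6}+O(\omega^{-8}). \tag{42}
$$

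Regard $W$ as a function of $R$. Multiply the expression for $\mathcal B$ in (1) by $b^{-3}(b^2-R^2)^{-1/2}$, integrate over $b>R$, and exchange the integrations. The inner integral equals $\pi/2$, and $W(\infty)=0$, so

$$
W(R)=\frac8\pi\int_R^\infty\frac{\mathcal B(b)\,db}{b^3\sqrt{b^2-R^2}} . \tag{43}
$$

If $\mathcal B$ vanished identically, so would $W$. Then $m/r^3$ would be an affine function of $r^2$, which is impossible for a finite positive total mass. The order $\omega^{-3}$ in (1) is therefore sharp for every cloud satisfying (A1)–(A3).

### B. Vacuum and weak-field limits

Evaluate (1) on a ray that stays in a Schwarzschild region of mass $M$. There $N^2=1-2M/r$, so $W=15M/R^7$ and

$$
\mathcal B=\frac{105Mb^4}{4}\int_b^\infty\frac{dR}{R^8\sqrt{R^2-b^2}}=\frac{12M}{b^4}.
$$

This agrees, to all orders in $M/b$, with the large-$\omega$ limit of the exact black-hole relation $\tan(\delta_+-\delta_-)=12M\omega/[\Lambda(\Lambda-2)]$ [10,11]. That relation was not used in the derivation.

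For a weak field, let $\Sigma(b)$ be the column density and $\bar\Sigma(b)$ its mean inside the radius $b$. Along a straight ray, the integral of $m/r^3$ equals $2\pi\bar\Sigma$. To first order in the mass, the leading terms of (27) and (1) become

$$
\delta_\pm-\delta_{\rm em}\simeq\frac\pi\omega(3\bar\Sigma-\Sigma),\qquad
\mathcal B\simeq-\frac{\pi b^4}{4}\left(\frac1b\frac d{db}\right)^3\bar\Sigma . \tag{44}
$$

The eikonal phase obeys $b^{-1}d\delta_{\rm eik}/db=-2\pi\omega\bar\Sigma$. The second formula can thus be written as

$$\delta_+-\delta_-\simeq\frac{2b^4}{(2\omega)^4}\left(\frac1b\frac d{db}\right)^4\delta_{\rm eik}.$$

This is the impact-parameter form of the known small-angle ratio $(\vartheta/2)^4$ between the helicity-reversing and helicity-preserving Born amplitudes [11].

### C. Size of the effects

For a Plummer cloud of mass $M$ and scale radius $r_c$, we have $\pi\bar\Sigma=M/(b^2+r_c^2)$. Equation (44) gives

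$$
\delta_\pm-\delta_{\rm em}\simeq\frac M\omega\,\frac{3b^2+2r_c^2}{(b^2+r_c^2)^2},\qquad
\delta_+-\delta_-\simeq\frac{12M}{\omega^3}\,\frac{b^4}{(b^2+r_c^2)^4}. \tag{45}
$$

The birefringence vanishes as $b\to0$ and is largest at $b=r_c$. There it is one sixteenth of the point-mass value, so the gas changes the effect at leading order.

Take the mass and length scale of Ref. [1], $M=10^5M_\odot$ and $r_c=50$ pc. At 100 Hz, $M/r_c\approx9.6\times10^{-11}$ and $\omega r_c\approx3.2\times10^{12}$. The phases of the outgoing wave at $b=r_c$ are

$$
2(\delta_\pm-\delta_{\rm em})\approx7\times10^{-23},\qquad 2(\delta_+-\delta_-)\approx4\times10^{-48}.
$$

Both decrease with frequency. Above 10 Hz they stay below $10^{-21}$ rad. A phase error bounded by $\Theta$ produces a template mismatch of at most $1-\cos\Theta\le\Theta^2/2$. These phases therefore correspond to a mismatch below $10^{-42}$, compared with the value $2.9\times10^{-14}$ reported in [1]. Ordinary lensing, which GWs share with light, is contained in $\delta_{\rm em}$ and is not part of this estimate.

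## V. Conclusions and summary of results

For a perfect-fluid cloud satisfying (A1)–(A3), with no weak-field approximation, we have established the following.

| Effect | Order | Depends on | Equation |
|---|---|---|---|
| Common dispersion relative to light | $\omega^{-1}$ | equilibrium only | (27) |
| Birefringence | $\omega^{-3}$, sharp | equilibrium only | (1) |
| Acoustic correction to the polar phase | $\omega^{-5}$ | equilibrium and sound speed | (40) |
| Absorbed fraction of the energy | $O(\omega^{-8})$ | equilibrium and sound speed | (41) |

The principal result is (1), which extends the polar–axial phase difference known for black holes to rays crossing self-gravitating matter. Equation (40) also gives the leading error, in this scattering problem, of the approximation introduced in [13].

A time-independent cloud multiplies each Fourier component of a partial wave by $e^{2i\delta_\pm}$. This does not depend on the density profile. The frequency decrease reported in [1] therefore cannot be a change in the frequency of a transmitted monochromatic wave. What accumulates along the ray is a phase, and its dispersive part becomes smaller at kilohertz frequencies.

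Three limitations remain. First, a cloud with a sharp edge reflects sound and has acoustic resonances. Equations (18) still hold inside it, but the estimates of Sec. III do not cover it. Second, the constants in the remainders depend on the cloud, and the part of the $\omega^{-5}$ term that is independent of $c$ has not been computed. Third, the perfect fluid is an idealization, as in [1]. Collisions in real molecular gas are rare on the time scale of the wave, and kinetic corrections [5] lie outside this model.
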